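\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Robust chaos with two harmonics in a totally symmetric network of phase oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that identical, globally coupled phase oscillators can be robustly chaotic when the coupling function has only 2 Fourier harmonics, the smallest possible number. The earlier construction needed 4. For an open set of biharmonic couplings, a network of 7 oscillators has a discrete Lorenz attractor, which persists under every small change of the coupling function. With 3 harmonics, one open set of couplings gives such attractors for 5 oscillators and for all sufficiently large networks, and they also survive the breaking of the network symmetry. The attractors are born at a 1:2 resonant instability of an incoherent state, for which we give explicit conditions.
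\end{abstract}

\maketitle

\paragraph*{Introduction.}
Populations of weakly interacting rhythmic units, such as neurons, chemical oscillators or Josephson junctions, are commonly described by their phases alone. When the units are identical and every pair interacts in the same way, averaging leads to the system \cite{AS92}
\begin{equation}\label{net}
\dot\phi_j=\omega_0+v(\phi_j),\qquad
v(\phi)=\frac1N\sum_{i=1}^N g(\phi_i-\phi),
\end{equation}
where $j=1,\dots,N$ and $g$ is $2\pi$-periodic. We always consider it modulo the common phase shift.

The possible dynamics depend on the number of harmonics in $g$. With one harmonic, the phases move by M\"obius transformations \cite{WS94,MMS09}. Each orbit then stays in an invariant disc of dimension at most 2, so the topological entropy is zero. With two harmonics, chaos was observed numerically \cite{AOWT07,Bick11,GKS22,AGO23}, but the chaotic parameter regions found there are interrupted by stability windows.

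Karatetskaia, Kazakov, Safonov and Turaev \cite{KKST} proved that system \eqref{net} can be chaotic throughout an open set of couplings. They obtained Lorenz-like attractors for $N=4$ from a triple zero eigenvalue of the splay state. Their conditions cannot be met without the 4th harmonic. This raises the question of how many harmonics robust chaos requires.

In this Letter we show that \emph{the answer is two}. For $N=7$, there is an open set of robustly chaotic biharmonic couplings which adjoins an explicit function
\begin{equation}\label{g2}
g_2(\phi)\approx1.381\sin(\phi+2.179)+\sin(2\phi-1.165),
\end{equation}
see Theorem 3. A third harmonic gives more. Arbitrarily close to
\begin{equation}\label{g3}
g_3=-2\cos\phi-\tfrac12\cos2\phi-\tfrac32\sin2\phi+\cos3\phi+\sin3\phi
\end{equation}
there are couplings which are robustly chaotic for $N=5$ and for all large $N$ at once. This chaos also withstands frequency detuning and other asymmetric perturbations, see Theorem 2.

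Both results follow from a criterion for the birth of Lorenz attractors at the 1:2 resonant double Hopf bifurcation (Theorem 1). This resonance was studied in Refs.~\cite{KP88,LL96}. We reduce it to the Shimizu-Morioka system, following the approach developed in Refs.~\cite{SST93,GOST05} for periodic orbits with multipliers $(-1,-1,1)$. Our rescaling is modelled on that of Ref.~\cite{KKSTb} for $\mathbb Z_4$-symmetric equilibria. No simulations are used. The only computer-assisted ingredient is the published theorem \cite{CTZ18} quoted below.

\paragraph*{Pseudohyperbolicity.}
A bounded open set is absorbing if the time-$t$ map takes its closure into it for all large $t$. By an attractor we mean the maximal invariant set in an absorbing domain. It is pseudohyperbolic \cite{TS98,TS08} if it carries a continuous invariant splitting $E_1\oplus E_2$ with three uniform exponential properties: $E_2$ is contracted, this contraction is stronger than any contraction in $E_1$, and the volume in $E_1$ is expanded.

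These properties are equivalent to strict cone conditions for one time-$T$ map, so they persist under $C^1$-small perturbations. Volume expansion gives every orbit of the attractor a positive Lyapunov exponent, which excludes stable periodic orbits. For $C^\infty$ systems it also gives positive topological entropy \cite{Y87}.

Split the oscillators into clusters. The subspace where the phases coincide within each cluster is invariant for every $g$. At its points, perturbations with zero sum in each cluster do not change $v$ to first order. They form an invariant complement to the subspace, and in a cluster with phase $\phi_j$ they obey
\begin{equation}\label{split}
\dot d=v'(\phi_j)\,d .
\end{equation}

We call an attractor of \eqref{net} \emph{robustly chaotic} if it is pseudohyperbolic for the flow in a cluster subspace and, along its orbits, the solutions of \eqref{split} decay uniformly exponentially for each cluster of two or more oscillators. The second condition makes it an attractor in the whole phase space. Both conditions persist under $C^1$-small changes of $g$, so there are no stability windows.

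If the decay in \eqref{split} is stronger than any contraction in $E_1$, the transverse directions can be added to $E_2$. The attractor is then pseudohyperbolic in the whole phase space, and we call it \emph{fully pseudohyperbolic}. It stays chaotic under all $C^1$-small perturbations of the system, symmetric or not.

\paragraph*{Discrete Lorenz attractors.}
Capi\'nski, Turaev and Zgliczy\'nski \cite{CTZ18} proved that, for an open set of $\alpha,\lambda>0$, the Shimizu-Morioka system
\begin{equation}\label{SM}
x'=y,\quad y'=x(1-z)-\lambda y,\quad z'=-\alpha z+x^2
\end{equation}
has a Lorenz attractor. In particular, it is pseudohyperbolic with $\dim E_1=2$ in an absorbing domain $D$ whose only equilibrium is the origin. We fix such $\alpha,\lambda$. Intersecting $D$ with its image under $(x,y)\mapsto(-x,-y)$, we may take it symmetric. The pseudohyperbolic attractor that appears in $D$ under a small time-periodic perturbation is called a discrete Lorenz attractor \cite{GOST05,TS08}. We use this name for its suspension too.

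We will need a bound on the contraction in $E_1$ for \eqref{SM}. At the origin, the two eigenvalues in the $(x,y)$-plane have negative sum, so the eigenvalues in $E_1$ are $-\alpha$ and a positive one. For any other ergodic measure, one exponent in $E_1$ is the zero exponent along the flow, and the other is positive by area expansion. Thus no exponent in $E_1$ is below $-\alpha$.

The uniform growth rate of a continuous linear cocycle over a compact set equals the supremum of its exponents over ergodic measures \cite{Sch98}. Apply this in backward time. For every $\delta>0$ and all large $T$, the time-$T$ map $\Phi_T$ then satisfies, on the attractor,
\begin{equation}\label{weak}
\|D\Phi_T\,e\|>\exp[-(\alpha+\delta)T]\,\|e\|,\qquad 0\ne e\in E_1 .
\end{equation}

\paragraph*{Resonant instability and robust chaos.}
Consider a smooth three-parameter family of flows in $\mathbb R^4$ with an equilibrium whose eigenvalues are $\mu_{1,2}\pm i\omega_{1,2}$. At the bifurcation, let $\mu_1=\mu_2=0$, $\omega_1=\omega\neq0$ and $\omega_2=2\omega$. We call the family transverse if $(\mu_1,\mu_2,\omega_1-\omega_2/2)$ can serve as its parameters. The normal form up to degree 5 is
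\begin{equation}\label{NF}
\begin{aligned}
\dot w_1={}&(\mu_1+i\omega_1+f_1)w_1+(a+f_0)\bar w_1w_2\\
&+O(|w_1|^3+|w|^6),\\
\dot w_2={}&(\mu_2+i\omega_2+f_2)w_2+b\,w_1^2\\
&+O(|w_1|^2|w|+|w|^6).
\end{aligned}
\end{equation}
Here $f_{0,1,2}$ are polynomials in $|w_2|^2$ without constant term, and $f_2=c|w_2|^2+O(|w_2|^4)$.

\medskip\noindent
\textbf{Theorem 1.} \emph{Suppose the family is transverse and, at the bifurcation,}
\begin{equation}\label{cond}
\re c<0,\qquad \im(ab)\neq0 .
\end{equation}
\emph{Then for every small $\rho>0$ there is an open set of parameters, $O(\rho)$-close to the bifurcation, for which the flow has a pseudohyperbolic discrete Lorenz attractor. On it, $|w_2|=\rho+o(\rho)$ and $w_1=o(\rho)$, and the contraction rate in $E_1$ is at most $2|\re c|\rho^2+o(\rho^2)$.}

\medskip\noindent\emph{Proof.}
Taking $aw_2$ as the new $w_2$, we get $a=1$. This changes neither $ab$ nor $c|w_2|^2$. Conjugating both coordinates if necessary, we get $\im b>0$. Put
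\[
w_1=(\zeta+i\eta)e^{i(\psi+\pi/4)},\qquad w_2=re^{2i\psi}.
\]
For $|w_1|\le r$, system \eqref{NF} becomes
\begin{equation}\label{polar}
\begin{aligned}
\dot\zeta&=(\Gamma+\im R)\zeta-(\Delta+\re R)\eta+\dots,\\
\dot\eta&=(\Gamma-\im R)\eta+(\Delta-\re R)\zeta+\dots,\\
\dot r&=rM-(\zeta^2-\eta^2)\im b-2\zeta\eta\re b+\dots,
\end{aligned}
\end{equation}
with the following functions of $r$:
\begin{gather*}
\Gamma=\mu_1+\re f_1,\quad M=\mu_2+\re f_2,\quad R=r(1+f_0),\\
\Delta=\omega_1+\im f_1-(\omega_2+\im f_2)/2 .
\end{gather*}
The dots are $O(|w_1|^3/r+r^6)$ in the first two equations and $O(r|w_1|^2+r^6)$ in the third. Also,
\[
2\dot\psi=\omega_2+O(r^2+|w_1|^2/r).
\]

Using the values of $b,c$ at the bifurcation, define
\[
\tau=\frac{2|\re c|\rho^2}{\alpha},\qquad \sigma^2=\frac{\tau^3}{2\rho\im b}.
\]
Choose the three parameters so that, at $r=\rho$,
\begin{equation}\label{tune}
M=0,\quad \Gamma=-\frac{\lambda\tau}2,\quad
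\re R-\Delta=\Bigl(1+\frac{\lambda^2}4\Bigr)\frac{\tau^2}{2\rho}.
\end{equation}
At $\rho=0$ these equations read $\mu_2=\mu_1=\omega_1-\omega_2/2=0$. The implicit function theorem therefore gives a solution of size $O(\rho)$. Now rescale time by $\tau$ and set
\[
\zeta=\sigma x,\quad
\eta=-\frac{\tau\sigma}{2\rho}\,\tilde y,\quad
r=\rho-\frac{\tau^2}{2\rho}\,z .
\]
For bounded $(x,\tilde y,z)$ we have
\begin{gather*}
\Gamma\pm\im R=-\lambda\tau/2+O(\rho^3),\quad
\Delta+\re R=2\rho+O(\rho^3),\\
\Delta-\re R=\frac{\tau^2}{2\rho}\Bigl(z-1-\frac{\lambda^2}4\Bigr)+O(\rho^4),\\
rM=-\alpha\tau(r-\rho)+O(\rho^6).
\end{gather*}
The leading terms of the three equations \eqref{polar} have orders $\rho^{9/2}$, $\rho^{11/2}$ and $\rho^5$, while the dots are $O(\rho^6)$. The same bounds hold for derivatives in the rescaled variables. Hence, up to $O(\sqrt\rho)$ in $C^1$, uniformly in $\psi$,
\begin{gather*}
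x'=\tilde y-\tfrac\lambda2x,\qquad z'=-\alpha z+x^2,\\
\tilde y'=-\tfrac\lambda2\tilde y+\bigl(1+\tfrac{\lambda^2}4-z\bigr)x .
\end{gather*}
With $y=\tilde y-\lambda x/2$, this is system \eqref{SM}.

Since $\dot\psi=\omega+O(\rho)$, we can take $\tau\psi/\omega$ as time. We obtain an $O(\sqrt\rho)$ periodic perturbation of \eqref{SM}. The points $(x,y,z,\psi)$ and $(-x,-y,z,\psi+\pi)$ represent the same state, and $D$ is symmetric, so $D\times S^1$ defines an absorbing domain for the original flow.

For any fixed $T$, a suitable even iterate of the return map to $\arg w_2=0$ tends to $\Phi_T$ in $C^1$ as $\rho\to0$. The cone conditions and inequality \eqref{weak} thus pass to this iterate. Adding the flow direction to $E_1$, we get a pseudohyperbolic attractor with contraction rate in $E_1$ at most $(\alpha+o(1))\tau$. All this persists for nearby parameters. \hfill$\square$

\medskip
The coefficients in \eqref{cond} are found by the usual projection method \cite{Kuz}. At the bifurcation, write the system as $\dot U=LU+F(U)+H(U)+\dots$, with $F$ quadratic and $H$ cubic. Put $F[U,V]=F(U+V)-F(U)-F(V)$. Let $LU_k=ik\omega U_k$ for $k=1,2$, and let $\pi_k$ be the coordinate along $U_k$ in the eigenbasis. At $w_1=0$ the normalizing transformation is
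\begin{equation}\label{embed}
U=(w_2U_2+w_2^2U_4+\text{c.c.})+|w_2|^2U_0+O(|w_2|^3),
\end{equation}
where $LU_0=-F[U_2,\bar U_2]$ and $(4i\omega-L)U_4=F(U_2)$. Comparing coefficients gives
\begin{equation}\label{abc}
\begin{gathered}
a=\pi_1F[\bar U_1,U_2],\qquad b=\pi_2F(U_1),\\
c=\pi_2\bigl(F[U_2,U_0]+F[\bar U_2,U_4]+H_{21}\bigr).
\end{gathered}
\end{equation}
Here $H_{21}$ is the coefficient of $w^2\bar w$ in $H(wU_2+\bar w\bar U_2)$.

\paragraph*{Stability of the clusters.}
We apply Theorem 1 in a subspace with five clusters. The equilibrium will be \emph{incoherent}: the order parameters $Z_n=N^{-1}\sum_je^{in\phi_j}$ vanish for every harmonic $n$ present in $g$. Then $v\equiv0$ there for all parameter values.

Expand $v'(\phi_j)$ in the coordinates of \eqref{NF}, and let $\ell_j$ be the coefficient of $|w_2|^2$ at the bifurcation. There is no constant term. Every linear or quadratic monomial other than $|w_1|^2$ and $|w_2|^2$ oscillates with a nonzero frequency. It is therefore the time derivative of a polynomial, up to $O(|w|^3)$. So, uniformly over the attractor of Theorem 1,
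\[
\int_0^t v'(\phi_j)\,dt=(\ell_j+o(1))\rho^2t+O(\rho).
\]
By \eqref{split}, for small $\rho$ the attractor is
\begin{equation}\label{crit}
\begin{aligned}
&\text{robustly chaotic if all }\ell_j<0,\\
&\text{fully pseudohyperbolic if all }\ell_j<2\re c .
\end{aligned}
\end{equation}
Only clusters of two or more oscillators need to be checked.

\paragraph*{Three harmonics.}
Take five clusters of equal size and
\[
g=-2\im(pe^{-i\phi})-\im(qe^{-2i\phi})+\tfrac23\im(he^{3i\phi}),
\]
with complex $p,q,h$. The splay state is incoherent. Near it, write $\phi_j=2\pi j/5+\sum_kX_ke^{2\pi ijk/5}$, with $k$ taken modulo 5 and $X_{-k}=\bar X_k$. Put
\[
G^{(n)}_k=\frac15\sum_{l=0}^4g^{(n)}(2\pi l/5)\,e^{2\pi ikl/5},\qquad n\ge1 .
\]
Then $G_0^{(n)}=0$, $G^{(n)}_{-k}=\overline{G^{(n)}_k}$, and
\[
G^{(n)}_1=(-i)^{n-1}p,\quad G^{(n)}_2=(-2i)^{n-1}q+(3i)^{n-1}h .
\]
Denote $S_k=G^{(2)}_k$ and $T_k=G^{(3)}_k$. Taylor expansion of \eqref{net} gives
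\begin{multline*}
\dot X_n=G^{(1)}_nX_n+\frac12\sum_{k+l=n}(S_n-S_k-S_l)X_kX_l\\
+\frac16\sum_{k+l+m=n}C_{klm}X_kX_lX_m+\dots,
\end{multline*}
where $C_{klm}=T_n-T_{k+l}-T_{k+m}-T_{l+m}+T_k+T_l+T_m$.

The eigenvalues are $p$, $q+h$ and their conjugates. We thus have a resonance with $\omega=1$ at $p=i$, $q=2i-h$. Varying $\re p$ and $q$ gives a transverse family. At the resonance,
\[
S_1=1,\quad S_2=4+5ih,\quad T_1=-i,\quad T_2=-8i-5h .
\]
In \eqref{embed} we have $U_0=0$, and $U_4$ has the single component $X_{-1}=(1-2S_2)/(10i)$. Formulas \eqref{abc} give $a=-S_2$, $b=(S_2-2)/2$ and
\[
c=\frac{3T_2+\bar T_2-i}{2}+\frac{(1-2S_2)(S_2-\bar S_2-1)}{10i}.
\]

By the cyclic symmetry, all $\ell_j$ equal one number $\ell$. The mean of $v'(\phi_j)$ over the clusters is $-\frac1{25}\sum_{i,j}g'(\phi_i-\phi_j)$. It has no linear part, and its coefficient of $|X_2|^2$ is $2\re T_2$. Altogether,
\begin{gather*}
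\im(ab)=5(5\im h-3)\re h,\\
\re c=-2(8-5\im h)\re h,\qquad \ell=-10\re h .
\end{gather*}
Therefore \eqref{cond} and both conditions \eqref{crit} hold whenever
\begin{equation}\label{hcond}
\re h>0,\qquad 11/10<\im h<8/5 .
\end{equation}

Fix a coupling provided by Theorem 1. If $N$ is not a multiple of 5, choose five clusters whose sizes differ by at most one. The restricted flow and the rates $v'(\phi_j)$ depend on $N$ only through the relative cluster sizes, which are within $1/N$ of $1/5$. Full pseudohyperbolicity amounts to strict finite-time inequalities for these objects. It thus holds in one neighborhood of the coupling for all large $N$. We have proved

\medskip\noindent
\textbf{Theorem 2.} \emph{Let $h$ satisfy \eqref{hcond}. Arbitrarily close to $(p,q,h)=(i,2i-h,h)$ there is an open set of three-harmonic couplings, and there is an $N_0$, such that system \eqref{net} has a fully pseudohyperbolic discrete Lorenz attractor for every coupling in this set and every $N$ that is a multiple of 5 or exceeds $N_0$.}

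\medskip
The function \eqref{g3} corresponds to $h=3(1+i)/2$. Nearly equal clusters were used in Ref.~\cite{Bick11} to find chaotic sets in large networks, with their transverse stability left open. That paper asked for one coupling function with chaotic attractors for all large $N$. Theorem 2 shows that three harmonics suffice for this.

\paragraph*{Two harmonics.}
At $h=0$ the resonant function above is even, and $\re c$, $\im(ab)$ and $\ell$ all vanish. We avoid this degeneracy by using unequal clusters. Let $N=7$ and
\[
g=2\im(\kappa e^{i\phi})+\im(\bar\nu e^{2i\phi}),\qquad |\nu|=1 .
\]
The condition $|\nu|=1$ only fixes the unit of time. With $X=Z_1$ and $Y=-\bar Z_2/2$ we have
\begin{equation}\label{v}
v(\phi)=2\im(\kappa Xe^{-i\phi}+\nu Ye^{2i\phi}).
\end{equation}
We work in the frame $\sum_j\phi_j=0$. It rotates with velocity $\omega_0+\theta$, where $\theta=2|X|^2\im\kappa-4|Y|^2\im\nu$. Differentiating $Z_1$ and $Z_2$, we get the exact equations
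\begin{equation}\label{XY}
\begin{aligned}
\dot X&=\kappa X+\nu YZ_3+(2\bar\kappa-\bar\nu)\bar X\bar Y-i\theta X,\\
\dot Y&=\nu Y+\kappa X\bar Z_3-\bar\nu\bar Y\bar Z_4-\bar\kappa\bar X^2+2i\theta Y .
\end{aligned}
\end{equation}

\emph{The incoherent state.} Let $e_k$ be the elementary symmetric functions of the numbers $e^{i\phi_j}$. In our frame $e_7=1$ and $e_{7-k}=\bar e_k$. The phases are therefore the zeros of $A(\chi)\sin\frac\phi2+B(\chi)\cos\frac\phi2$, where $\chi=2\cos\phi$ and the real polynomials $A,B$ are given by
\begin{multline*}
A+iB=\chi^3+\chi^2-2\chi-1-(\chi^2-1)e_1-\chi\bar e_1\\
+\chi e_2+\bar e_2-e_3 .
\end{multline*}
Put
\[
u=-\frac{1+\sqrt7}3,\qquad P=u^2-1=\frac{2\sqrt7-1}9 .
\]
For $e_1=e_2=0$ and $e_3=7P/3$ we get $B=0$ and $A=(\chi-u)^2(\chi-u-\sqrt7)$. This is an incoherent state with two pairs at $\phi_\pm=\pm\arccos(u/2)$, and three single oscillators at $0$ and $\pm\arccos((u+\sqrt7)/2)$. The variables $X,Y$ are local coordinates in its cluster subspace. Indeed, the Jacobian of $(\sum_j\phi_j,Z_{\pm1},Z_{\pm2})$ with respect to the five cluster phases is a nonzero multiple of a Vandermonde determinant.

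To close \eqref{XY}, we need $Z_3$ and $Z_4$ to second order. In the cluster subspace, both functions $A\pm mB$, where $m^2=(2+\chi)/(2-\chi)$, have a double zero near $u$. Hence $A(u)$ and $B(u)$ vanish to first order. To second order, at $\chi=u$,
\[
A\pm mB=-\frac{(A'\pm mB')^2}{4\sqrt7}.
\]
We have $e_1=7X$ and $e_2=7\bar Y+49X^2/2$. So, to first order, $A'+iB'=7W$ with $W=\bar Y-2uX-\bar X$. Solving for $e_3$ gives $e_3=7P/3+7\epsilon_1+49\epsilon_2+\dots$, where
\begin{align*}
\epsilon_1&=u\bar Y+Y-PX-u\bar X,\\
\epsilon_2&=\frac{uX^2+\bar X^2}2+\frac1{4\sqrt7}\Bigl(W^2-\frac{(W-\bar W)^2}{2-u}\Bigr).
\end{align*}
Newton's identities then give, up to cubic terms,
\begin{equation}\label{Z34}
\begin{aligned}
Z_3={}&P+3\epsilon_1+21(\epsilon_2-X\bar Y),\\
\bar Z_4={}&-\tfrac43P+\tfrac{28}3P\bar X-4\epsilon_1\\
&+14(2\bar X\bar\epsilon_1+Y^2-2\epsilon_2).
\end{aligned}
\end{equation}
Equations \eqref{XY}, \eqref{Z34} and their conjugates determine $L$, $F$ and $H$ for $U=(X,Y,\bar X,\bar Y)$.

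\emph{The resonance.} We have $L=KJ$, where $J=\operatorname{diag}(\kappa,\nu,\bar\kappa,\bar\nu)$ and
\[
K=\begin{pmatrix}1&P&0&0\\P&1&0&4P/3\\0&0&1&P\\0&4P/3&P&1\end{pmatrix}.
\]
By the identity $16P^2/9=(1-P^2)(1-P)$, the characteristic polynomial $s^4+d_3s^3+d_2s^2+d_1s+d_0$ has coefficients
\begin{align*}
d_3&=-2\re(\kappa+\nu),\qquad d_0=\tfrac{16}9P^3|\kappa|^2,\\
d_2&=|\kappa+\nu|^2+2(1-P^2)\re(\kappa\nu)-\tfrac{16}9P^2,\\
d_1&=-2(1-P^2)(P\re\kappa+|\kappa|^2\re\nu).
\end{align*}
Both $d_3$ and $d_1$ vanish on the curve
\begin{equation}\label{curve}
\kappa=-\gamma+i\sqrt{P-\gamma^2},\qquad \nu=\gamma+i\sqrt{1-\gamma^2},
\end{equation}
where $0<\gamma<\sqrt P$. The couplings on this curve are not even. Along it, $d_0=(4P^2/3)^2$ and
\begin{multline*}
d_2=1+P-\tfrac{16}9P^2-2(2-P^2)\gamma^2\\
+2P^2\sqrt{(P-\gamma^2)(1-\gamma^2)} .
\end{multline*}
This function has a negative derivative in $\gamma$, and falls from above 1 to below 0. So there is a unique $\gamma$ with $d_2=10P^2/3$. For this $\gamma$ the eigenvalues are exactly $\pm i\omega$ and $\pm2i\omega$, with $\omega^2=2P^2/3$. This defines the function $g_2$ in \eqref{g2}. In decimals,
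\begin{gather*}
P=0.47683,\qquad \omega=0.38933,\\
\kappa=-0.39443+0.56679i,\quad \nu=0.39443+0.91892i .
\end{gather*}

At this point, the Jacobian of $(d_3,d_1,d_2^2/d_0)$ with respect to $(\re(\kappa+\nu),|\kappa|^2,\re\nu)$ is triangular with nonzero diagonal. To first order, $d_3=-2(\mu_1+\mu_2)$, $d_1=-2\omega^2(4\mu_1+\mu_2)$ and $d_2^2/d_0=(\omega_1/\omega_2+\omega_2/\omega_1)^2$. Thus the biharmonic family is transverse.

\begin{table*}
\caption{\label{tab}The vectors in \eqref{embed} and \eqref{abc} for $N=7$ and $g=g_2$, to three decimals. The eigenvectors $U_{1,2}$ are normalized by $X=1$. Each later row follows from the earlier ones and Eqs.~\eqref{XY}, \eqref{Z34}.}
\begin{ruledtabular}
\begin{tabular}{lrrrr}
 &$X$&$Y$&$X^\dagger$&$Y^\dagger$\\ \hline
$U_1$&$1$&$-0.016-0.907i$&$-0.015+0.218i$&$-0.316-0.354i$\\
$U_2$&$1$&$0.735-0.585i$&$-0.101+0.073i$&$0.092-0.354i$\\
$F[\bar U_1,U_2]$&$2.966+0.237i$&$0.039+0.337i$&$1.535+0.881i$&$0.072+0.925i$\\
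$F(U_1)$&$-0.661-0.326i$&$-1.733+1.533i$&$-1.327+0.619i$&$0.636+1.790i$\\
$F[U_2,\bar U_2]$&$1.554+0.321i$&$0.486+0.171i$&$1.554-0.321i$&$0.486-0.171i$\\
$F(U_2)$&$0.135-0.187i$&$-1.374+0.451i$&$-0.928+0.259i$&$-2.317-0.670i$\\
$U_0$&$1.047+2.165i$&$-0.045-0.216i$&$1.047-2.165i$&$-0.045+0.216i$\\
$U_4$&$0.517+0.058i$&$1.400+0.575i$&$0.105+0.256i$&$0.226+0.873i$\\
$F[U_2,U_0]$&$8.131-8.432i$&$-11.231-2.918i$&$-0.281-4.242i$&$-0.890+5.545i$\\
$F[\bar U_2,U_4]$&$0.819+1.569i$&$-0.550-4.300i$&$-1.950+1.638i$&$-0.863-2.331i$\\
$H_{21}$&$-2.285-6.596i$&$-4.927+1.302i$&$5.638-2.476i$&$-4.344+2.581i$
\end{tabular}
\end{ruledtabular}
\end{table*}

\emph{The coefficients.} Write complexified vectors as $(X,Y,X^\dagger,Y^\dagger)$, where $X^\dagger,Y^\dagger$ replace $\bar X,\bar Y$ as independent variables. Conjugating a vector means conjugating its entries and exchanging the two pairs. Since $K$ is symmetric, $JU_k$ is a left eigenvector of $L$. Hence
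\[
\pi_kV=\frac{U_k^\top JV}{U_k^\top JU_k}.
\]
All quantities in \eqref{abc} are now explicit algebraic numbers. Table~\ref{tab} lists the steps of their evaluation, which gives
\begin{align*}
a&\approx\frac{-1.051+1.441i}{-0.535-0.036i}\approx1.77-2.82i,\\
b&\approx\frac{-1.577-0.396i}{0.357+0.494i}\approx-2.04+1.72i,\\
c&\approx\frac{-2.710-3.852i}{0.357+0.494i}\approx-7.73-0.10i .
\end{align*}
Thus $\arg c\approx181^\circ$ and $\arg(ab)\approx82^\circ$. Even an error of $0.01$ in every entry of the table would change these angles by less than $15^\circ$. Conditions \eqref{cond} therefore hold.

\emph{Stability of the pairs.} We substitute \eqref{embed} into \eqref{v}. To first order, $v=-i(V_1+V_2)w_2+\text{c.c.}$, where
\[
V_1=\kappa Xe^{-i\phi}-\bar\kappa X^\dagger e^{i\phi},\quad
V_2=\nu Ye^{2i\phi}-\bar\nu Y^\dagger e^{-2i\phi}
\]
are evaluated on $U_2$. To the same order, $v''=i(V_1+4V_2)w_2+\text{c.c.}$, and a pair is displaced from $\phi_\pm$ by $-(V_1+V_2)w_2/(2\omega)+\text{c.c.}$

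The coefficient of $|w_2|^2$ in $v'$ at a pair has two parts. One comes from $U_0=(X_0,Y_0,\bar X_0,\bar Y_0)$, and the other from $v''$ times the displacement. At $\phi=\phi_\pm$ their sum is
\[
\ell_\pm=2\re(2\nu Y_0e^{2i\phi}-\kappa X_0e^{-i\phi})+\frac3\omega\im(V_2\bar V_1).
\]
Here $e^{i\phi_\pm}\approx-0.608\pm0.794i$, and
\begin{align*}
\phi_+:&\ \ V_1\approx0.762-0.078i,&V_2&\approx-0.080-0.694i,\\
\phi_-:&\ \ V_1\approx-0.184-0.576i,&V_2&\approx-0.504+0.345i .
\end{align*}
So $\ell_+\approx-2.26-4.12$ and $\ell_-\approx-2.11-2.73$. Both are negative. Theorem 1 and the first condition in \eqref{crit} now give

\medskip\noindent
\textbf{Theorem 3.} \emph{There is an open set of couplings $A_1\sin(\phi+\xi_1)+A_2\sin(2\phi+\xi_2)$, with $g_2$ in its closure, for which system \eqref{net} with $N=7$ has a robustly chaotic discrete Lorenz attractor. It attracts an open set of initial phases and has positive topological entropy, and each of its orbits has a positive Lyapunov exponent.}

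\paragraph*{Conclusion.}
One harmonic allows no chaos in system \eqref{net}, and by Theorem 3 two harmonics already allow chaos without stability windows. The least number of harmonics for robust chaos in totally symmetric networks is therefore exactly 2.

The biharmonic attractor survives every $C^1$-small change of the coupling function, including the addition of higher harmonics. It does not meet the second condition in \eqref{crit}, since $2\re c<\ell_\pm$, so we do not claim its robustness to frequency detuning. Theorem 2 provides this stronger robustness, the kind established in Ref.~\cite{KKST}, with 3 harmonics instead of 4 and for all large networks. It remains open whether 2 harmonics can give a fully pseudohyperbolic attractor, and whether fewer than 4 suffice when $N=4$.

\end{document}
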